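\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sys}{sys}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The large genus limit of Weil--Petersson geometry]{The universal Teichm\"uller space as the large genus limit of Weil--Petersson geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.-P. Teo \cite{Teo} bounded the Weil--Petersson curvatures of the thick part of moduli space independently of the genus, and obtained corresponding bounds on the universal Teichm\"uller space $T_0(1)$. We show that $T_0(1)$ is in fact the large genus limit of the Teichm\"uller spaces $T_g$. Seen from surfaces whose systoles tend to infinity, the spaces $T_g$ converge, in the sense of ultralimits, to a product of copies of $T_0(1)$ and a Hilbert space. The Weil--Petersson Brownian motion started at a random surface converges to Malliavin's canonical diffusion on the homeomorphisms of the circle. Its speed in the Thurston metric tends to $1/\pi$.
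\end{abstract}

\maketitle

\section{Introduction}
Much of the recent work on the Weil--Petersson (WP) metric of the Teichm\"uller space $T_g$ and the moduli space $\mathcal M_g$ concerns its dependence on the genus. Huang \cite{Huang} found a lower bound for the sectional curvature of the thick part that does not depend on $g$. Teo \cite{Teo} derived this bound, and one for the Ricci curvature, from a pointwise estimate for harmonic Beltrami differentials. Wolf and Wu \cite{WW} used Poincar\'e series to construct holomorphic lines of uniformly pinched curvature at surfaces of large injectivity radius. Bridgeman and Wu \cite{BW} carried the pointwise estimates into the thin part. Mirzakhani \cite{Mir} began the systematic study of WP random surfaces, and the diameter of $\mathcal M_g$ is now known to have order $\sqrt g\log g$ \cite{CP,Wu}.

There is an old candidate for the space that should appear at $g=\infty$. Bowick and Rajeev \cite{BR} proposed homogeneous spaces of $\operatorname{Diff}(S^1)$ as a setting for nonperturbative string theory. Nag and Verjovsky \cite{NV} recognized the invariant K\"ahler metric as a formal WP metric, and Takhtajan and Teo \cite{TT} made it a Riemannian metric on a Hilbert manifold $T_0(1)$. Malliavin \cite{Mal} constructed a Brownian motion for this metric, which takes values in the homeomorphisms of the circle; see also \cite{Fang,AR,AMT}. The sharp sup-norm inequality on $T_0(1)$ is the limit of the one on $T_g$ as the injectivity radius grows \cite{Teo}. However, $T_0(1)$ is complete and homogeneous, while $T_g$ is incomplete and has a discrete isometry group \cite{MW}. To our knowledge, earlier comparisons between the two have concerned the metric tensor and its curvature at a point. In this article we prove convergence of distances, of Brownian paths, and of the long time rate of escape.

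Our first result (Theorem \ref{thmA}) describes the ultralimit of Teichm\"uller spaces based at an arbitrary sequence of closed surfaces $X_k$. It is isometric to an $\ell^2$-product
\[
Z\times\bigoplus_{a\in\mathcal A}T_0(1).
\]
There is one factor $T_0(1)$ for each sequence of points $p_k\in X_k$, up to bounded distance, at which the injectivity radius tends to infinity. If the systole of $X_k$ tends to infinity, then $Z$ is a Hilbert space, and so the limit is homogeneous.

Our second result (Theorem \ref{thmB}) concerns the WP Brownian motion $X_t$ started at a WP random surface. The markings define a homeomorphism between the circles at infinity of $X_0$ and $X_t$. We show that this process of homeomorphisms, viewed from a random point of $X_0$, converges modulo M\"obius transformations to Malliavin's flow
\begin{equation}\label{mall}
d\psi_t(\theta)=\sqrt{\frac2\pi}\,\sum_{n\ge2}\frac{\cos(n\psi_t(\theta))\,dB_n+\sin(n\psi_t(\theta))\,dB_n'}{\sqrt{n^3-n}},\qquad \psi_0(\theta)=\theta .
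\end{equation}
Here $B_n,B_n'$ are independent standard Brownian motions.

Our third result (Theorem \ref{thmC}) shows that the same limit governs the motion when $t\to\infty$ before $g\to\infty$. For the Thurston distance $d_{Th}(X,Y)=\log\sup_\alpha\ell_\alpha(Y)/\ell_\alpha(X)$, we prove that
\[
\lim_{g\to\infty}\ \lim_{t\to\infty}\frac{d_{Th}(X_0,X_t)}{t}=\frac1\pi ,
\]
where the inner limit is almost surely a constant.

Section 2 fixes normalizations and states the results that we quote. The three theorems are proved in Sections 3, 4 and 5. The last two sections do not depend on Section 3.

\section{Background}
Let $\D$ be the unit disc with the hyperbolic metric $\rho|dz|^2$, where $\rho=4(1-|z|^2)^{-2}$, and let $X=\Gamma\backslash\D$ be a closed surface. We write $dA$ for hyperbolic area, $d^2z$ for Euclidean area, and $s=s(X)=\min(1,\sys X)$. Tangent vectors to $T_g$ at $X$ are harmonic Beltrami differentials $\mu=\rho^{-1}\bar q$, with $q$ holomorphic, and the WP metric is $\operatorname{Re}\int_X\mu\bar\nu\,dA$. WP distances are denoted by $d$. The space $T_g$ is geodesically convex and negatively curved, hence CAT(0) \cite{W86,W87}.

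The proof of \cite[Proposition 3.1]{Teo} is local. Together with the Cauchy estimates it gives
\begin{equation}\label{local}
|\nabla^j\mu(z)|^2\le C_j\int_{B(z,1)}|\mu|^2dA
\end{equation}
for harmonic $\mu$ on $\D$. A unit ball centered above $x\in X$ covers its image at most $C/\min(1,\inj x)$ times. Hence, for a unitary basis $\{\mu_j\}$ of the tangent space,
\begin{equation}\label{Lambda}
\Lambda(x):=\sum_j|\mu_j(x)|^2=\sup_{\|\mu\|=1}|\mu(x)|^2\le\frac{C}{\min(1,\inj x)}\le\frac{2C}{s}.
\end{equation}
The formula for the displacement of a hyperbolic isometry gives
\begin{equation}\label{inj}
\sinh(\inj y)\ge e^{-\operatorname{dist}(x,y)}\sinh(\inj x).
\end{equation}

For $\|\mu\|_\infty<1$, let $w_\mu$ be the quasiconformal self-map of $\D$ with Beltrami coefficient $\mu$ that fixes $0$ and $1$. It depends real analytically on $\mu$ \cite{AB}. We write $[\mu]$ for the Teichm\"uller class. The vector field
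\begin{equation}\label{V}
V[\mu](z)=-\frac1\pi\iint_\D\left(\frac{\mu(\zeta)}{\zeta-z}+\frac{z^3\,\overline{\mu(\zeta)}}{1-z\bar\zeta}\right)d^2\zeta
\end{equation}
satisfies $\bar\pa V[\mu]=\mu$ and is tangent to $S^1$. If $\mu$ is harmonic, then $V[\mu](0)=0$, so the velocity of $w_{t\mu}$ at $t=0$ is $V[\mu](z)-zV[\mu](1)$.

On harmonic differentials of $X$ with $\|\mu\|_\infty<1$, the map $\mu\mapsto[\mu]$ is the Ahlfors--Weill chart. It contains every point at small Teichm\"uller distance $\delta$ from $X$, with $\|\mu\|_\infty\le C\delta$ for a universal $C$. The first derivatives of the WP metric vanish at the origin of this chart \cite{Ahl}. Let $\Delta_X=\operatorname{div}\operatorname{grad}$ and $G=2(2-\Delta_X)^{-1}$. For harmonic $\mu$, the variation of the hyperbolic area is \cite{Ahl,W86}
\begin{equation}\label{area}
w_{t\mu}^*\,dA=\bigl(1+t^2(G|\mu|^2-|\mu|^2)+O(t^3)\bigr)\,dA .
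\end{equation}

The space $T_0(1)$ consists of the classes of Beltrami coefficients on $\D$ that lie in $L^2(dA)$. Its points are homeomorphisms of $S^1$ modulo postcomposition with M\"obius maps. The Bers embedding identifies $T_0(1)$ with a domain in the Hilbert space of square integrable holomorphic quadratic differentials on the exterior disc. The map $\mu\mapsto[\mu]$ is holomorphic for the norm of $L^2(dA)\cap L^\infty$ (\cite{TT}, \cite[Proposition 2.1]{Shen}). The WP metric is invariant under right translations, which act transitively \cite{TT}. At the identity, the norm of a Beltrami differential is the $L^2(dA)$ norm of its harmonic part, and
\[
\nu_n=\rho^{-1}\sqrt{2(n^3-n)/\pi}\;\bar z^{\,n-2},\qquad n\ge2,
\]
is a unitary basis with $\sum|\nu_n|^2=3/(4\pi)$.

We use three facts about the WP probability measure on $\mathcal M_g$.
\begin{itemize}
\item[(R1)] $\Prob(\sys<\ve)\le C\ve^2$, with $C$ independent of $g$ \cite[Theorem 4.2 and its proof]{Mir}.
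\item[(R2)] For fixed $L$, the number of primitive closed geodesics of length at most $L$ is tight as $g\to\infty$ \cite{MP}.
\item[(R3)] For fixed $L$ and $W$, with probability tending to one these geodesics are simple and their $W$-neighborhoods are embedded collars \cite{MT}.
\end{itemize}
If $\sys X\ge s_0$, the set $\{\inj<R\}$ lies within a distance $D=D(R,s_0)$ of the closed geodesics of length at most $2R$. So by (R1) and (R2), the injectivity radius at a random point of a random surface tends to infinity in probability. By (R1), $\E\, s^{-3/2}$ is bounded in $g$.

Let $\Delta$ be the Laplacian of the WP metric. WP Brownian motion is the diffusion on $T_g$ generated by $\frac12\Delta$. We call it \emph{stationary} if the image of $X_0$ in $\mathcal M_g$ has the WP law. By \eqref{Lambda}, $|\nabla\sys|^2\le C\sys$ where $\sys\le1$. By (R1), a cutoff function that passes from $0$ to $1$ on $\{\ve\le\sys\le2\ve\}$ therefore has energy $O(\ve)$. It follows that the motion is defined for all time, and that on $\mathcal M_g$ it is recurrent, reversible and ergodic; see also \cite{Kur}. Finally, equation \eqref{mall} defines a continuous process of circle homeomorphisms \cite{Mal,Fang,AR}.

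\section{Splitting of the Weil--Petersson metric in large genus}
Fix a nonprincipal ultrafilter on the positive integers. In this section all limits in $k$ are taken along it. Let $X_k$ be a sequence of closed marked hyperbolic surfaces. The ultralimit $\bT$ consists of the sequences $Y=(Y_k)$, with $Y_k$ in the Teichm\"uller space of $X_k$ and $d(X_k,Y_k)$ bounded. The distance is $d(Y,Y')=\lim d(Y_k,Y_k')$, and sequences at distance zero are identified. It is a complete CAT(0) space \cite[II.3]{BH}.

A \emph{site} is a sequence of points $p_k\in X_k$ with $\inj p_k\to\infty$, together with uniformizations $\D\to X_k$ that send $0$ to $p_k$. Two sites are equivalent if the distance between their points has a finite limit. We will separate the energy of a geodesic into a part near a site and a part far from it, in the spirit of concentration compactness \cite{Lions}.

Let $m_t$, $0\le t\le1$, be a piecewise smooth path of metrics on a surface, and let $\mu_t$ be the Beltrami differential that describes the variation of the conformal structure. Put
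\[
E_U(m)=\int_0^1\!\!\int_U|\mu_t|^2\,dA_{m_t}\,dt ,
\]
and omit $U$ when it is the whole surface. Suppose that the $m_t$ have curvature at least $-(1+\ve)$. By the Schwarz lemma \cite{Yau}, the hyperbolic metric conformal to $m_t$ is at most $(1+\ve)m_t$. Hence
\begin{equation}\label{schwarz}
\bigl\|\tfrac{d}{dt}[m_t]\bigr\|^2\le(1+\ve)\int|\mu_t-\bar\pa V|^2\,dA_{m_t}
\end{equation}
for every smooth compactly supported vector field $V$. This holds on closed surfaces, and also on $\D$ for metrics that are standard outside a fixed compact set.

A path is \emph{horizontal} if $m_t$ is hyperbolic, $\dot m_t$ is trace free and $\mu_t$ is harmonic. Its area form is then constant, and $E(m)$ is its WP energy. Every smooth path in $T_g$ has a horizontal lift \cite{Tromba}. The first lemma is a local form of estimates of Rupflin and Topping \cite{RT}. Balls, norms and derivatives refer to $m_0$.

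\begin{lemma}\label{control}
For every $L$ there is $b\ge1$ with the following property. If $m$ is a horizontal path of WP speed at most $L$ and $\inj_{m_0}x\ge b$, then at $x$, for all $t$,
\begin{gather*}
\inj_{m_t}\ge b^{-1}\inj_{m_0},\qquad b^{-1}m_0\le m_t\le b\,m_0,\\
|m_t-m_0|\le b\int_0^1|\mu_u|\,du,\qquad |\nabla^j(m_t-m_0)|\le C_{j,L}\,E_{B(x,b)}(m)^{1/2}.
\end{gather*}
\end{lemma}
\begin{proof}
Suppose that $r=\inj_{m_t}x\ge1$. By \eqref{inj}, the injectivity radius along a shortest loop at $x$ is bounded below by a universal constant. So $|\mu_t|\le CL$ on this loop, by \eqref{Lambda}. Hence $|\dot r|\le CLr$ almost everywhere as long as $r\ge1$. This gives the first three inequalities with some constant $b_1$, and shows that $r$ stays at least $1$.

If $\inj_{m_0}x\ge2b_1$, these inequalities hold on $B(x,b_1)$. This ball therefore contains the unit ball of $m_t$ about $x$, which is embedded. By \eqref{local}, the $m_t$-covariant derivatives of $\dot m_t$ at $x$ are at most $C_j\|\mu_t\|_{L^2(B(x,b_1))}$. The time derivative of the Levi-Civita connection is linear in the first of these derivatives. The last inequality now follows by induction on $j$ and Gronwall's inequality.
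\end{proof}

Fix a site and a sequence $Y$ as above. Let $m^k$ be the horizontal lift of the geodesic from $X_k$ to $Y_k$. We use the same letters for the lifts of these metrics to $\D$, so that $m_0^k=m_0$ is the standard metric. By Lemma \ref{control}, $m_1^k$ converges smoothly on compact sets to a metric $m_1^\infty$ that is bi-Lipschitz to $m_0$. By the third inequality of the lemma, its Beltrami coefficient $\sigma_Y$ lies in $L^2(dA)$. Put
\[
\Pi(Y)=[\sigma_Y]\in T_0(1).
\]
The surfaces may degenerate far from $p_k$, so the maps $X_k\to Y_k$ need not be uniformly quasiconformal. Their boundary values nevertheless converge.

\begin{lemma}\label{boundary}
The orientation preserving isometries $F_t^k:(\D,m_t^k)\to(\D,m_0)$ that fix $0$ and $1$ satisfy $F_1^k\to w_{\sigma_Y}$ uniformly on $\overline\D$.
\end{lemma}
\begin{proof}
We have $\pa_tF_t^k=(V[\nu]-zV[\nu](1))\circ F_t^k$, where $\nu$ is the harmonic velocity of the path, transported by $F_t^k$. Lemma \ref{control}, \eqref{Lambda} and \eqref{inj} give
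\[
|\nu(\zeta)|\le C+\delta_k(1-|\zeta|)^{-1/2},\qquad \delta_k\to0,
\]
uniformly in $t$. Split $\nu$ accordingly in \eqref{V}, and note that $|1-z\bar\zeta|\ge|\zeta-z|$. The bounded part gives a log-Lipschitz vector field. The other part gives a field of size $O(\delta_k)$, because $\iint_\D|\zeta-z|^{-1}(1-|\zeta|)^{-1/2}d^2\zeta$ is bounded on $\overline\D$. Thus $y=|F_t^k(z)-F_t^k(z')|+\delta_k$ satisfies $\dot y\le Cy\log(10/y)$, and
\[
|F_1^k(z)-F_1^k(z')|\le C(|z-z'|+\delta_k)^\alpha
\]
with $\alpha>0$ independent of $k$. So $F_1^k$ converges uniformly to a continuous map of $\overline\D$. In $\D$ the limit is a local isometry from the complete metric $m_1^\infty$ to $m_0$. It is therefore a global isometry, and equals $w_{\sigma_Y}$.
\end{proof}

Thus $\Pi(Y)$ is the limit of the circle homeomorphisms that conjugate the group of $X_k$ to that of $Y_k$. This allows us to change the base point. By Lemma \ref{control}, the points $p_k$ also form a site for the metrics $m_1^k$, and equivalence of sites is unchanged. By Lemma \ref{boundary}, the maps $\Pi$ defined from the base points $X=(X_k)$ and $Y$ differ by a right translation, which is an isometry of $T_0(1)$.

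To go in the opposite direction we cut out a disc and glue it back, as in the Virasoro action on moduli spaces \cite{Kon}. Let $\mathcal C$ be the set of smooth compactly supported Beltrami coefficients on $\D$, and let $\mathcal P\subset T_0(1)$ be its image. Let $n^k$ be a metric on $X_k$ that equals $m_0^k$ on an embedded ball $B(p_k,R_k)$, where $R_k\to\infty$. For $\sigma\in\mathcal C$, write $\sigma\#n^k$ for the marked Riemann surface whose conformal structure is given by $\sigma$ in this ball and by $n^k$ outside.

\begin{lemma}\label{glue}
The sequence $\sigma\#n^k$ depends only on $[\sigma]$, and $\mathcal P$ is dense in $T_0(1)$. If $n_t^k$ are paths of such metrics, with curvature tending uniformly to $-1$, then
\[
\lim d(\sigma\#n_0^k,\ \sigma'\#n_1^k)^2\le d([\sigma],[\sigma'])^2+\lim E(n^k).
\]
\end{lemma}
\begin{proof}
If $[\sigma]=[\sigma']$, the two structures differ by a diffeomorphism of $\D$ that fixes $S^1$ and is conformal near it. This diffeomorphism is the identity near $S^1$. So it defines an isotopically trivial diffeomorphism of $X_k$ as soon as $R_k$ is large.

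Let $Q$ be the dense linear subspace of quadratic differentials that are holomorphic near the closed exterior disc. The Bers image of $\mathcal P$ lies in $Q$. Consider a polygonal path in $Q\cap T_0(1)$ that starts at $[\sigma]$. The corresponding conformal maps are injective on the closed exterior disc and locally univalent near it. So they are univalent on a common neighborhood. By isotopy extension, the path lifts to a piecewise smooth path $\sigma_t$ in $\mathcal C$ with common compact support. Polygonal paths with vertices in $Q$ approximate any smooth path and its length. Hence $\mathcal P$ is dense, and we can join $\sigma$ to a representative of $[\sigma']$ by a path $\sigma_t$ whose WP energy is arbitrarily close to $d([\sigma],[\sigma'])^2$.

The maps $w_{\sigma_t}$ extend conformally across $S^1$. So the metrics $w_{\sigma_t}^*m_0$ approach $m_0$ in the hyperbolic $C^2$ norm as $|z|\to1$, uniformly in $t$. Joining them conformally to $n_t^k$ at radius $R_k/2$ gives conformal metrics on $\sigma_t\#n_t^k$ whose curvature tends uniformly to $-1$.

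By Weyl's lemma, the differentials $\bar\pa V$ with $V$ compactly supported are dense in the orthogonal complement of the harmonic differentials of $(\D,\sigma_t)$. After subtracting such a $\bar\pa V$, the $L^2$ norm of the velocity of $\sigma_t$ exceeds its WP norm by as little as we like. By compactness, finitely many $V$ serve for all $t$. Once $R_k$ is large, the modified velocity and the velocity of $n_t^k$ have disjoint supports. Now apply \eqref{schwarz} and integrate in $t$.
\end{proof}

For $Y,Y'\in\bT$, let $m^k$ now be the horizontal lift of the geodesic from $Y_k$ to $Y'_k$. Define the energy at the site by
\[
E_*=\lim_{r\to\infty}\lim_kE_{B(p_k,r)}(m^k)\le d(Y,Y')^2 .
\]

\begin{proposition}\label{key}~
\begin{itemize}
\item[A.] Every point $Y''$ of the geodesic $[Y,Y']$ satisfies $d(\Pi Y,\Pi Y'')^2\le E_*$. In particular, $\Pi$ is a well-defined $1$-Lipschitz map on $\bT$.
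\item[B.] For $f,f'\in T_0(1)$ there are $W,W'\in\bT$ with $\Pi W=f$, $\Pi W'=f'$ and
\begin{gather*}
d(Y,W)=d(\Pi Y,f),\qquad d(Y',W')=d(\Pi Y',f'),\\
d(W,W')^2\le d(f,f')^2+d(Y,Y')^2-E_*.
\end{gather*}
\end{itemize}
\end{proposition}
\begin{proof}
After a change of base point we may assume that $Y=X$. Constants in this proof may depend on the bound for $d(X_k,Y_k')$. Choose $R_k\to\infty$ so slowly that $R_k\le\frac14\inj p_k$ and $\lim E_{B(p_k,2R_k)}(m^k)=E_*$. Then
\[
\delta_r^2:=\lim_kE_{B(p_k,2R_k)\setminus B(p_k,r-b)}(m^k)\longrightarrow0\qquad(r\to\infty).
\]
By Lemma \ref{control}, the $C^2$ and $L^2$ norms of $m_t^k-m_0$ on $B(p_k,R_k+1)\setminus B(p_k,r)$ are at most $C\delta_r$ in the limit. Let $\chi_r$ be a radial cutoff with uniformly bounded $C^2$ norm, equal to $1$ on $B(p_k,r)$ and to $0$ outside $B(p_k,r+1)$.

Regard $m_0+\chi_r(m_t^k-m_0)$ as a path of metrics on $\D$. In the limit its curvature is at least $-1-C\delta_r$ and its energy is at most $E_*+C\delta_r^2$. Let $\sigma^r\in\mathcal C$ be the Beltrami coefficient of $m_0+\chi_r(m_1^\infty-m_0)$. By \eqref{schwarz},
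\[
d(\id,[\sigma^r])^2\le(1+C\delta_r)(E_*+C\delta_r^2).
\]
As $r\to\infty$, we have $\sigma^r\to\sigma_{Y'}$ in $L^2\cap L^\infty$, and so $[\sigma^r]\to\Pi Y'$. This proves A for $Y''=Y'$. For other $Y''$, stop the paths at an earlier time.

Next put $n_t^k=m_0+(1-\chi_{R_k})(m_t^k-m_0)$ on $X_k$. These paths satisfy the hypotheses of Lemma \ref{glue}, and $\lim E(n^k)=d(Y,Y')^2-E_*$. For $t=0,1$ let $I_t[\sigma]=(\sigma\#n_t^k)_k$. Applied to constant paths, Lemma \ref{glue} shows that $I_0$ and $I_1$ are $1$-Lipschitz on $\mathcal P$. Clearly $I_0(\id)=Y$. The sequence $I_1[\sigma^r]$ is represented by the metrics
\[
m_1^k+\chi_r(m_1^\infty-m_1^k)-(\chi_{R_k}-\chi_r)(m_1^k-m_0).
\]
In the limit they are within $C\delta_r$ of $m_1^k$ in $C^2$ and in $L^2$. Linear interpolation and \eqref{schwarz} give $d(I_1[\sigma^r],Y')\le C\delta_r$. Hence $I_0$ and $I_1$ extend to $1$-Lipschitz maps $T_0(1)\to\bT$, and $I_1(\Pi Y')=Y'$.

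We claim that $\Pi\circ I_t$ is the identity. For fixed $\sigma$, the structures $\sigma\#n_t^k$ are uniformly quasiconformal to those of $m_t^k$. Their normalized uniformizing maps are therefore compositions of $F_t^k$ with uniformly quasiconformal maps that fix $0$ and $1$. By Lemma \ref{boundary} they converge uniformly on $\overline\D$ to a quasiconformal map. Its Beltrami coefficient is $\sigma$, since the lifted structures equal $\sigma$ on $B(0,R_k)$. This proves the claim on $\mathcal P$, and so everywhere.

Take $W=I_0f$ and $W'=I_1f'$. The equalities in B hold because $I_t$ and $\Pi$ are $1$-Lipschitz. The inequality is Lemma \ref{glue}, extended by continuity.
\end{proof}

Let $\mathcal A$ contain one site from each equivalence class, and let $\Pi_a$, $a\in\mathcal A$, be the corresponding maps. We write $\bigoplus_{\mathcal A}T_0(1)$ for the space of families $(f_a)$ with $\sum d(\id,f_a)^2<\infty$. Squares of distances add in all our products.

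\begin{theorem}\label{thmA}
Let $Z=\{Y\in\bT:\Pi_aY=\id\text{ for all }a\in\mathcal A\}$. There is an isometry
\[
\bT\cong Z\times\bigoplus_{a\in\mathcal A}T_0(1)
\]
whose components in the factors $T_0(1)$ are the maps $\Pi_a$. If $\sys X_k\to\infty$, then $Z$ is isometric to a Hilbert space. It is the space of sequences of harmonic Beltrami differentials $\mu_k$ on $X_k$ with bounded WP norm and $\|\mu_k\|_\infty\to0$, modulo those whose WP norm tends to zero.
\end{theorem}
\begin{proof}
First consider one site. If $\Pi Y=\Pi Y'$, take $f=f'=\Pi Y$ in Proposition \ref{key}. Then $W=Y$ and $W'=Y'$, so $E_*=0$ and $\Pi$ is constant on $[Y,Y']$. Thus the fibers of $\Pi$ are closed and convex. The point $W$ in part B is therefore the unique point of $\Pi^{-1}(f)$ nearest to $Y$. Call it $Y^f$. By uniqueness, $(Y^f)^{\Pi Y}=Y$.

By parts A and B, the quantity $d(Y,Y')^2-d(\Pi Y,\Pi Y')^2$ does not increase when $(Y,Y')$ is replaced by $(Y^f,Y'^{f'})$. The replacement can be reversed, so the quantity is unchanged. Hence $Y\mapsto(Y^{\id},\Pi Y)$ is an isometry of $\bT$ onto $\Pi^{-1}(\id)\times T_0(1)$.

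The energies $E_*$ of inequivalent sites add up to at most $d(Y,Y')^2$, so
\[
\sum_ad(\Pi_aY,\Pi_aY')^2\le d(Y,Y')^2.
\]
In particular, the operation $Y\mapsto Y^f$ at one site does not change $\Pi_aY$ at the others. We can therefore split off any finite number of factors. For a given $Y$, only countably many $\Pi_aY$ differ from $\id$. Resetting them to $\id$ one after another gives a Cauchy sequence, whose limit is the point of the convex set $Z$ nearest to $Y$. In the same way, starting from a point of $Z$, we can insert any square summable family $(f_a)$. Passing to the limit in the finite splittings proves the first assertion.

For the second assertion we show that in the Ahlfors--Weill chart of any closed surface, on the set $\|\mu\|_\infty\le\delta$, the WP metric is within a factor $1+C\delta$ of its value at the origin. Here $\delta$ is small and $C$ is universal. For a symmetric tensor $h$ and a hyperbolic metric $m$, let $N_m(h)$ be the WP norm of the tangent vector that $h$ defines at $[m]$. Write
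\[
h=h_0+\mathcal L_Vm+\phi m,
\]
with $h_0$ trace free and divergence free. The Bochner formula in curvature $-1$ gives $\|V\|_{H^1}+\|\phi\|_2\le C\|h\|_2$. If $m'$ is hyperbolic and $\|m'-m\|_{C^1}\le\delta$, then $h-\mathcal L_Vm'-\phi m'$ is within $C\delta\|h\|_2$ of $h_0$. By symmetry,
\[
|N_{m'}(h)-N_m(h)|\le C\delta\|h\|_2.
\]
Now $\rho|dz+\mu\,d\bar z|^2$ is $C\delta$-close to $m_0$ in $C^2$, by \eqref{local}. By the maximum principle and interior estimates, the conformal hyperbolic metric is $C\delta$-close to $m_0$ in $C^1$. Modulo pure trace terms, the tensors that represent a direction $\nu$ of the chart at $0$ and at $\mu$ differ by $O(\delta|\nu|)$. This proves the comparison.

Suppose that $\sys X_k\to\infty$, so that every sequence of points is a site. A geodesic between points of $Z$ has $E_*=0$ at every site. Hence $\sup_xE_{B(x,b)}(m^k)\to0$, and $m_t^k-m_0^k\to0$ uniformly by Lemma \ref{control}. Since $X\in Z$, it follows that for $Y,Y'\in Z$ the geodesics $[Y_k,Y_k']$ stay at Teichm\"uller distance $o(1)$ from $X_k$. Thus $Y_k=[\mu_k]$ and $Y_k'=[\mu_k']$ with sup-norms tending to zero, and the comparison gives $d(Y,Y')=\lim\|\mu_k-\mu_k'\|$.

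Conversely, a sequence $(\mu_k)$ as in the statement defines a point of $\bT$. This point lies in $Z$, because its boundary maps tend to the identity. By \eqref{Lambda}, these sequences form a closed linear subspace of the ultraproduct of the tangent spaces, hence a Hilbert space.
\end{proof}

In particular, when the systoles tend to infinity the limit has a transitive group of isometries. When $X_k$ has closed geodesics of bounded length, their contribution lies in $Z$, and we do not identify $Z$ in that case.

\section{Convergence of Brownian motion to Malliavin's diffusion}
Theorem \ref{thmA} does not control the Laplacian, which is a sum over $6g-6$ directions. To handle this sum we write it as an expectation. Let $\mu=\sum_j(\alpha_j+i\beta_j)\mu_j$, where $\alpha_j,\beta_j$ are independent standard normal variables, and denote the expectation over $\mu$ by $\E_X$. Then
\begin{equation}\label{gauss}
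\Delta\phi(X)=\E_X\,\frac{d^2}{dt^2}\Big|_{t=0}\phi([t\mu]),\qquad \E_X|\mu|^2=2\Lambda .
\end{equation}
The pointwise size of this random differential does not grow with the genus. This is the observation behind the Ricci bound in \cite{Teo}.

For any bounded $\mu$ on $\D$, write
\[
\arg w_{t\mu}(e^{i\theta})=\theta+t\,v_\mu(\theta)+t^2u_\mu(\theta)+O(t^3).
\]
Here $v_\mu$ is real linear and $u_\mu$ is real quadratic in $\mu$. Let $\|\mu\|_5$ denote the norm in $L^5(\D,d^2z)$.

\begin{lemma}\label{five}
We have $\|v_\mu\|_\infty\le C\|\mu\|_5$ and $\|u_\mu\|_\infty\le C\|\mu\|_5^2$.
\end{lemma}
\begin{proof}
Extend $\mu$ and $w_{t\mu}$ to the round sphere by reflection, and write $w_{t\mu}(z)=\exp_z(tV+t^2U+O(t^3))$. The vector fields $V$ and $U$ vanish at $0,1,\infty$, and they restrict to $v_\mu$ and $u_\mu$ on the equator. With the Christoffel symbol $\kappa=-2\bar z/(1+|z|^2)$, the coefficient of $t^2$ in $w_{t\mu}$ is $U-\frac12\kappa V^2$. So the Beltrami equation gives
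\[
V_{\bar z}=\mu,\qquad U_{\bar z}=\mu(V_z+\kappa V)+\tfrac12\kappa_{\bar z}V^2 .
\]
In spherical norms, $|\bar\pa U|\le C(|V|+|\nabla V|)^2$. For $p>2$, a vector field on the sphere that vanishes at $0,1,\infty$ satisfies $\|V\|_\infty+\|\nabla V\|_p\le C_p\|\bar\pa V\|_p$. Apply this to $V$ with $p=5$, and then to $U$ with $p=5/2$.
\end{proof}

Given $x\in X$, lift the Gaussian differential by a uniformization that sends $0$ to $x$. Put
\[
a_x(\theta,\theta')=\E_X\,v_\mu(\theta)v_\mu(\theta'),\qquad b_x(\theta)=\E_X\,u_\mu(\theta).
\]
The covariance of the noise in \eqref{mall} is $c(\theta-\theta')$, where $c(\theta)=\frac2\pi\sum_{n\ge2}\frac{\cos n\theta}{n^3-n}$. Summing by partial fractions gives
\begin{equation}\label{c}
c(0)-c(\theta)=\frac4\pi\sin^2\frac\theta2\left(\frac34-\log\Bigl|2\sin\frac\theta2\Bigr|\right).
\end{equation}
Let $a(\theta,\theta')=c(\theta-\theta')-c(\theta)-c(\theta')+c(0)$.

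\begin{proposition}\label{coeff}
There is a bounded nonincreasing function $\eta$, with $\eta(R)\to0$ as $R\to\infty$, such that for every closed surface $X$, every $x\in X$ and every such uniformization,
\[
\|a_x-a\|_\infty+\|b_x\|_\infty+\Bigl|\Lambda(x)-\frac3{4\pi}\Bigr|\le\frac{\eta(\inj x)}{s(X)} .
\]
\end{proposition}
\begin{proof}
By Lemma \ref{five} and polarization, $v$ and $u$ extend to bounded linear and quadratic maps on $L^5$. The Gaussian series $\mu_\infty=\sum_n(\alpha_n+i\beta_n)\nu_n$ has bounded pointwise variance, so it converges in mean square in $L^5$. We first compute $a_x$ and $b_x$ with $\mu_\infty$ in place of $\mu$.

By \eqref{V}, for $\zeta\in\mathbb C$ the angular component of $V[\zeta\nu_n]$ on $S^1$ is
\[
\sqrt{\frac{2}{\pi(n^3-n)}}\;\operatorname{Im}(\zeta e^{-in\theta}).
\]
So the covariance of $v_{\mu_\infty}$ is $a$. Rotating $\mu$ by an angle $\theta'$ replaces $u_\mu(\theta)$ by $u_\mu(\theta+\theta')-u_\mu(\theta')$. The law of $\mu_\infty$ is rotation invariant, so the mean of $u_{\mu_\infty}$ is an additive function of $\theta$. It is also continuous and periodic, and therefore vanishes.

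By \eqref{Lambda} and the formula for Gaussian moments,
\[
\E_X\|\mu\|_5^2\le C/s,\qquad \E_X\|\mu1_{\{|z|>r\}}\|_5^2\le C(1-r)^{2/5}/s .
\]
The first estimate shows that the left side of the asserted inequality is at most $C/s$. Let $J\mu$ be the restriction to $|z|\le r$ of the first $N$ terms of the expansion of $\mu$ in the $\nu_n$. Given $\delta>0$, the second estimate and the Cauchy estimates allow us to choose first $r$ and then $N$, independently of $X$, so that $\E_X\|\mu-J\mu\|_5^2\le\delta^2/s$. The same holds for $\mu_\infty$, with $s=1$. Replacing $\mu$ by $J\mu$ therefore changes $a_x$ and $b_x$ by at most $C\delta/s$.

It remains to show that the covariances of the first $N$ coefficients of $\mu$ tend to those of $\mu_\infty$ as $\inj x\to\infty$. The covariance of $\mu$ is twice the reproducing kernel of the harmonic differentials of $X$. This kernel is the Poincar\'e series of the kernel of $\D$, whose modulus is $\frac3{4\pi}\cosh^{-4}(\frac12\operatorname{dist}(z,z'))$. If $\inj x\ge1$, a ball of radius $R$ contains at most $Ce^R$ points of the orbit of $0$. So on compact sets the terms with $\gamma\ne\id$ have sum $O(e^{-2\inj x})$. This gives the convergence of the covariances and of $\Lambda(x)$.
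\end{proof}

Let $X_t$ be a stationary WP Brownian motion in $T_g$. Choose a unit tangent vector of $X_0$ uniformly at random, independently of the motion, and use it to identify the circle at infinity of $X_0$ with $S^1$. Let $h_t^g$ be the homeomorphism of $S^1$ that conjugates the group of $X_0$ to that of $X_t$, normalized to fix $1,i,-1$. Let $h_t$ be the solution of \eqref{mall}, normalized in the same way by postcomposition with a M\"obius map.

\begin{theorem}\label{thmB}
For every $T$, the process $(h_t^g)$ converges in law to $(h_t)$ as $g\to\infty$, in the topology of uniform convergence on $[0,T]\times S^1$. The conditional law of $(h_t^g)$, given $X_0$ and the tangent vector, converges in probability to the same limit.
\end{theorem}
\begin{proof}
We first move the base point so that it stays uniformly distributed. For a function $\phi$ on the universal curve over $T_g$, put
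\[
L\phi(X,x)=\E_X\,\frac{d^2}{dt^2}\Big|_{t=0}\phi\Bigl([t\mu],\ w_{t\mu}\bigl(\exp_x(-\tfrac{t^2}2\nabla G|\mu|^2)\bigr)\Bigr).
\]
This is a second order operator with smooth coefficients, invariant under the mapping class group. By \eqref{gauss}, it equals $\Delta$ on functions of $X$ alone. We have $\frac12\Delta_XG=G-1$. So by \eqref{area}, the map of $x$ in the second argument preserves area up to $O(t^3)$. Hence
\begin{equation}\label{fiber}
\int_XL\phi\,dA=\Delta\int_X\phi\,dA.
\end{equation}

The initial velocities of the curves $([t\mu],w_{t\mu}(x))$ define a connection on the universal curve. Its parallel transport preserves area, by \eqref{area}. So the horizontal lift $\Delta^H$ of $\Delta$ also satisfies \eqref{fiber}. It has the same symbol as $L$, and agrees with $L$ on functions of $X$. Therefore $L-\Delta^H$ is a vector field that is tangent to the fibers and divergence free on each of them.

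The diffusion $(X_t,x_t)$ generated by $\frac12L$ is thus obtained from parallel transport along $X_t$ by adding a divergence free drift. The fibers are compact, so this gives area preserving diffeomorphisms $X_0\to X_t$ for all $t$. Let $x_0$ be the foot of the chosen vector. Then $x_t$ is, for each $t$, a uniformly distributed point of a WP random surface.

Lift $x_t$ to the universal cover, and let $\xi_\theta$ be the ideal point that has coordinate $e^{i\theta}$ at time $0$. Let $\Theta_t(\theta)\in[0,2\pi]$ be the angle from $\xi_0$ to $\xi_\theta$, seen from $x_t$ in the structure $X_t$. Then $\Theta_t$ agrees with $h_t^g$ up to a M\"obius map. The visual angle has bounded gradient in $x$. So by the definition of $L$, the processes $\Theta_t(\theta)$ are continuous semimartingales with drift and covariation rates
\[
b_{x_t}(\Theta_t(\theta))+O\bigl(|\nabla G\Lambda|(x_t)\bigr)\qquad\text{and}\qquad a_{x_t}(\Theta_t(\theta),\Theta_t(\theta')).
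\]
The operator $\nabla G$ annihilates constants, and its kernel on $\D$ is integrable. Thus $\int_X|\nabla G\Lambda|\,dA\le C\int_X|\Lambda-\frac3{4\pi}|\,dA$. Proposition \ref{coeff} and stationarity now give
\begin{equation}\label{error}
\E\int_0^T\Bigl(\|a_{x_t}-a\|_\infty+\|b_{x_t}\|_\infty+|\nabla G\Lambda|(x_t)\Bigr)dt\le CT\,\E\,\frac{\eta(\inj x_0)}{s(X_0)} .
\end{equation}
The right side tends to zero, because $1/s$ is uniformly integrable and $\inj x_0\to\infty$ in probability.

Fix $\theta_1,\dots,\theta_m$. The martingale problem on $\mathbb R^m$ with zero drift and covariance $a(y_i,y_j)$ is solved by $y_i=\psi_t(\theta_i)-\psi_t(0)$. Its stochastic equation is \eqref{mall} with each cosine replaced by cosine minus one. The squared $\ell^2$ distance between the coefficients at $y$ and $y'$ is $2(c(0)-c(y-y'))$. By \eqref{c}, this is at most $C|y-y'|^2\log(e+1/|y-y'|)$. Osgood's criterion gives pathwise uniqueness, so the martingale problem is well posed.

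By \eqref{error}, the drift and covariation of $(\Theta_t(\theta_i))_i$ differ from those prescribed by this problem by terms that tend to zero in probability, uniformly on $[0,T]$. Hence $(\Theta_t(\theta_i))_i$ converges in law to its solution \cite[Theorem 7.4.1]{EK}.

An increasing function differs from its piecewise linear interpolation on a grid by at most its largest increment on the grid. For the limit process, this increment tends to zero with the mesh, uniformly on $[0,T]$. Hence $\Theta_t$ converges in law to $\psi_t-\psi_t(0)$ in the uniform topology. Normalization at three points is continuous on homeomorphisms, and the first assertion follows.

Finally, condition the initial data on any events whose probabilities are bounded below. This multiplies the bound \eqref{error} by a bounded factor, so the limit is unchanged. Apply this to the events on which the conditional expectation of a bounded continuous functional is above, or below, its limiting value by a fixed amount. Their probabilities must tend to zero, which is the second assertion.
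\end{proof}

\section{The speed of Weil--Petersson Brownian motion}
In this section $\lambda$ is a finite sum of simple closed curves with positive weights. The curves may cross. We write $\ell_\lambda$ for its length, and $f_R(X,\lambda)$ for the proportion of this length that lies in $\{\inj<R\}$. We first compute $\Delta\log\ell_\lambda$ up to an error controlled by $f_R$. We then show that $f_R$ is small at all late times, which is the step that does not follow from Theorem \ref{thmB}.

Fix an oriented geodesic $l$ of the universal cover, specified by its endpoints. For two other ideal points $\xi,\xi'$, let $\beta(\xi,\xi')$ be the signed distance between their orthogonal projections to $l$. It is the logarithm of the modulus of a cross ratio, hence a smooth function on $T_g$. It is additive: $\beta(\xi,\xi')+\beta(\xi',\xi'')=\beta(\xi,\xi'')$.

\begin{proposition}\label{length}
At every $X\in T_g$,
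\begin{equation}\label{beta}
|\nabla\beta|^2\le C(1+\beta^2)/s,\qquad|\Delta\beta|\le C(1+|\beta|)/s ,
\end{equation}
and for $R\ge4$,
\begin{equation}\label{loglength}
|\nabla\log\ell_\lambda|^2+\Bigl|\Delta\log\ell_\lambda-\frac2\pi\Bigr|\le\frac Cs\Bigl(f_R(X,\lambda)+\eta(R)+\frac1R\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
On a function of a difference $y$ of two angles, the operator $\sum a(\theta_i,\theta_j)\pa_i\pa_j$ acts as $2(c(0)-c(y))\pa_y^2$. By \eqref{c}, it sends $\log|2\sin\frac y2|$ to $\frac2\pi(\log|2\sin\frac y2|-\frac34)$. In the logarithm of a cross ratio the constants cancel. So $\beta$ is an eigenfunction of this operator, with eigenvalue $2/\pi$.

Suppose that $|\beta(X)|\le1$, and let $x$ be the projection of $\xi$. Seen from $x$, the four angles range over a fixed compact set on which $\beta$ is smooth. By \eqref{gauss} and Proposition \ref{coeff},
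\begin{equation}\label{piece}
\Bigl|\Delta\beta-\frac2\pi\beta\Bigr|\le\frac{C\eta(\inj x)}s,\qquad|\nabla\beta|^2\le\frac Cs .
\end{equation}
A general $\beta$ is a sum of at most $1+|\beta(X)|$ such functions. This proves \eqref{beta}.

If $l$ is the axis of $\gamma$, then $\beta(\xi,\gamma^n\xi)=n\ell_\gamma$ on all of $T_g$. Cut this function into pieces of length one at $X$ and a remainder, and apply \eqref{piece}. Average over the position of the cuts, divide by $n$, and let $n\to\infty$. Writing $d\lambda$ for weighted arclength on $X$, we get
\[
\Bigl|\Delta\ell_\lambda-\frac2\pi\ell_\lambda\Bigr|\le\frac Cs\int\eta(\inj)\,d\lambda\le\frac Cs\bigl(f_R+\eta(R)\bigr)\ell_\lambda .
\]

For a harmonic $\mu$ of norm one, the first variation of length gives $|d\ell_\lambda(\mu)|^2\le\ell_\lambda\int|\mu|^2d\lambda$. By \eqref{Lambda}, the set $\{\inj<R\}$ contributes at most $Cf_R\ell_\lambda/s$ to this integral. By \eqref{local} and Fubini's theorem, the rest is at most $C\sup\lambda(B(y,1))$, over points $y$ with $\inj y\ge R-1$. Each passage through $B(y,1)$ has length at most $2$. It lies on its own chord of $B(y,R-1)$, of length at least $2(R-2)$. So $\lambda(B(y,1))\le\ell_\lambda/(R-2)$. This bounds $|\nabla\log\ell_\lambda|^2$, and \eqref{loglength} follows.
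\end{proof}

For a simple closed curve $\gamma$, Wolpert \cite{W08} proved that $\ell_\gamma\,\pa\bar\pa\ell_\gamma\ge2\,\pa\ell_\gamma\,\bar\pa\ell_\gamma$, and Riera's formula \cite{Riera} gives $|\nabla\ell_\gamma|^2\ge\frac2\pi\ell_\gamma$. The trace of the first inequality is $\ell_\gamma\Delta\ell_\gamma\ge2|\nabla\ell_\gamma|^2$, which passes to positive sums by the Cauchy--Schwarz inequality. Consequently
\begin{equation}\label{super}
\Delta(1/\ell_\lambda)\le0,\qquad\Delta\ell_\gamma^{-1/2}\le-\frac1{2\pi}\,\ell_\gamma^{-3/2}.
\end{equation}

The next proposition uses these inequalities in both directions of time. A curve can concentrate near a short geodesic only by winding around it many times. That geodesic was long some time earlier, so the curve would then have been much longer than it is now. By \eqref{super}, this is unlikely.

\begin{proposition}\label{spread}
For every $R$ and every $\delta>0$ there are $T$ and $g_0$ with the following property. Let $g\ge g_0$, let $X_t$ be a stationary Brownian motion in $T_g$, and let $\lambda$ be random and conditionally independent of the motion given $X_0$. Then
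\[
\Prob\bigl(f_R(X_T,\lambda)>\delta\bigr)\le\delta .
\]
\end{proposition}
\begin{proof}
Put $\delta'=\delta/5$. Call a primitive closed geodesic of $X_T$ \emph{short} if its length is at most $2R$. We choose constants, independent of $g$ and $\lambda$, so that each of the following five events fails with probability at most $\delta'$ for large $g$. For (iii) and (iv) we count only failures that occur when (ii) holds.

(i) $\ell_\lambda(X_T)\ge\delta'\ell_\lambda(X_0)$. The bound on its failure holds because $1/\ell_\lambda(X_t)$ is a supermartingale, by \eqref{super}.

(ii) $\sys X_T\ge s_0$, and there are at most $N$ short geodesics, all of them simple. We choose $s_0$ and $N$ by (R1)--(R3). Put $D=D(R,s_0)$ and $K=\max(1,4NR/(\delta\delta'))$.

(iii) Every short $\gamma$ has $\ell_\gamma(X_0)\ge K$. By reversibility we may run the motion backward from $X_T$. By \eqref{super}, the expected time for $\ell_\gamma$ to reach a level $K'>2R$ is at most $Cs_0^{-1/2}K'^{3/2}$. After that, it ever returns to $K$ with probability at most $K/K'$. So it suffices to choose first $K'$ and then $T$ large.

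(iv) For each short $\gamma$, let $l$ be an axis of $\gamma$, and let $\xi,\xi'$ be the two endpoints of a perpendicular to $l$ in the structure $X_T$. We require $|\beta(\xi,\xi')|\le B$ at $X_0$. This function vanishes at $X_T$, and $\Delta\log(1+\beta^2)\le C/s$ by \eqref{beta}. Running the motion backward gives $\E\log(1+\beta(X_0)^2)\le CT$ for each of the at most $N$ curves. So it suffices to choose $B$ large.

(v) The short geodesics have embedded collars of width $W$ in $X_T$. Here $W>D$ will be chosen last, and (R3) determines $g_0$.

Assume that all five events hold. Fix a short $\gamma$, and write $\ell_t=\ell_\gamma(X_t)$. Consider a lift $\alpha$ of a component of $\lambda$ to the annular cover of $\gamma$, other than the core, that meets the $D$-neighborhood of the core at time $T$. By (v), it has length at least $2(W-D)$ in an embedded collar. So the total weight of these lifts is at most $\ell_\lambda(X_T)/(2(W-D))$.

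Lift $\alpha$ to the universal cover, and let $P_t$ be the length of its projection to $l$ at time $t$. The length of $\alpha$ in the $D$-neighborhood at time $T$ satisfies $L_T\le P_T+2D$. Each endpoint of $\alpha$ lies between two consecutive $\gamma$-translates of $\xi$ or of $\xi'$, and these translates do not depend on $t$. Hence, by (iv) and $\ell_0\ge1$,
\[
P_T/\ell_T\le P_0/\ell_0+2+B .
\]

At time $0$, the standard collar of $\gamma$ is embedded, and its width $w$ satisfies $\tanh w=1/\cosh(\ell_0/2)$ \cite[Chapter 4]{Buser}. Use Fermi coordinates $(y,r)$ along $l$, centered at the midpoint of the projection. Then $\alpha$ has one of the equations
\[
\tanh|r|=\frac{\cosh y}{\cosh(P_0/2)},\qquad\tanh|r|=\frac{\sinh|y|}{\sinh(P_0/2)} ,
\]
unless $P_0=0$. So it lies in the collar for $|y|\le(P_0-\ell_0)/2$, and its length $L_0$ in the collar is at least $P_0-\ell_0$. Altogether,
\[
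L_T\le\frac{2R}K\,L_0+2R(3+B)+2D .
\]
If $\gamma$ is itself a component of $\lambda$, then the core satisfies $L_T\le2RL_0/K$.

Since the standard collar is embedded, the weighted sum of the $L_0$ is at most $\ell_\lambda(X_0)$. The $D$-neighborhoods of the short geodesics cover $\{\inj<R\}$. Summing over $\alpha$ and $\gamma$, and using (i), we obtain
\[
f_R(X_T,\lambda)\le N\left(\frac{2R}{K\delta'}+\frac{R(3+B)+D}{W-D}\right).
\]
The first term contributes at most $\delta/2$. So does the second if $W$ is large enough.
\end{proof}

\begin{theorem}\label{thmC}
For each $g\ge2$ there is a constant $\chi_g$ such that WP Brownian motion, started at any point of $T_g$, almost surely satisfies
\[
\lim_{t\to\infty}\frac{d_{Th}(X_0,X_t)}t=\chi_g .
\]
Moreover, $\chi_g\to1/\pi$ as $g\to\infty$.
\end{theorem}
\begin{proof}
Suppose first that the motion is stationary. By \cite[Theorem E]{LRT}, the curves of a short marking of $X_0$ realize $d_{Th}(X_0,Y)$ for all $Y$, up to an additive constant that depends only on $g$. Let $\lambda$ be the sum of these curves $\alpha$, with weights $1/\ell_\alpha(X_0)$. Then
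\[
|d_{Th}(X_0,Y)-\log\ell_\lambda(Y)|\le C_g .
\]
By \eqref{loglength}, the drift and quadratic variation rates of $\log\ell_\lambda(X_t)$ are at most $C/s(X_t)$, which is integrable. So $\sup_{t\le1}d_{Th}(X_0,X_t)$ is integrable. By reversibility, so is $\sup_{t\le1}d_{Th}(X_1,X_t)$. Kingman's theorem and ergodicity give almost sure convergence along integer times to
\[
\chi_g=\lim_{n\to\infty}\frac1n\,\E\,d_{Th}(X_0,X_n)=\lim_{n\to\infty}\frac1{2n}\int_0^n\E\,\Delta\log\ell_\lambda(X_t)\,dt .
\]
The ergodic theorem for $1/s$ shows that the martingale part of $\log\ell_\lambda(X_t)$ is $o(t)$, and that the drift accumulated on $[n,n+1]$ is $o(n)$. So the convergence holds along real times. For a fixed starting point, the law at time $1$ is absolutely continuous, so the limit is the same.

Fix $R\ge4$ and $\delta<1$, and let $T$ and $g_0$ be given by Proposition \ref{spread}. For $t\ge T$, the sum $\lambda$ is determined by the motion up to time $t-T$. So the proposition applies on $[t-T,t]$, and gives $\E f_R(X_t,\lambda)^3\le2\delta$ for $g\ge g_0$. Now \eqref{loglength}, H\"older's inequality and the bound on $\E\,s^{-3/2}$ give
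\[
\Bigl|\chi_g-\frac1\pi\Bigr|\le C\Bigl(\delta^{1/3}+\eta(R)+\frac1R\Bigr),\qquad g\ge g_0,
\]
with a universal constant $C$. Since $R$ and $\delta$ are arbitrary, the theorem follows.
\end{proof}

The number $1/\pi$ is half of the eigenvalue found in the proof of Proposition \ref{length}. It is the rate at which logarithms of cross ratios grow in mean under Malliavin's flow on the circle.

\end{document}
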